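\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathcal{D}}
\newcommand\E{\mathcal{E}}
\newcommand\Bw{\mathcal{B}^{\prime\ast}_{\omega}}
\newcommand\Bd{\dot{\mathcal{B}}^{\prime\ast}_{\omega}}
\newcommand\GS{\mathcal{S}^{(M_p)}_{(A_p)}}
\newcommand\RR{\mathfrak{R}}
\newcommand\ev[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[The second structure theorem and parametrices]{On the second structure theorem and parametrices for ultradistributions}
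\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{\emph{Primary.} 46F05. \emph{Secondary.} 30D15, 31A15, 35E05.}
\keywords{The second structure theorem; parametrix; ultradifferential operators; ultradistributions vanishing at infinity; S-asymptotics}

\begin{abstract}
We remove the conditions $(M.2)$ and $(M.3)$ from the second structure theorem for ultradistributions. We do so on arbitrary open sets and for the weighted spaces $\Bw$ and $\Bd$, the latter also in the quasianalytic case. We then characterize, by a $\log\log$ condition, the Beurling classes that admit Komatsu's parametrix. In both the Beurling and the Roumieu case, a parametrix may fail to exist under $(M.1)$, $(M.2)$, and $(M.3)'$, whereas one built from two operators is always available.
\end{abstract}

\maketitle

\section{Introduction}

Komatsu's two structure theorems \cite{K1} describe ultradistributions in classical terms. The first one writes an ultradistribution locally as a series $\sum f_\alpha^{(\alpha)}$. The second and stronger one writes it as $P(D)g$, with a single $g$ and a single ultradifferential operator $P(D)$ of the same class. Komatsu proved the latter under the conditions $(M.1)$, $(M.2)$, and $(M.3)$ on the weight sequence. Under the same conditions he constructed parametrices for ultradifferential operators \cite{K2}, which have become a standard tool in convolution theory, in asymptotic analysis, and in the study of boundary values \cite{DK,DPPV,PSV}.

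The work of Braun \cite{Braun} and G\'omez-Collado \cite{GC} on classes defined by weight functions allows one to replace $(M.3)$ by $(M.2)^*$ and $(M.3)'$; see \cite[Section 2.3]{DK}. Quasianalytic versions were given in \cite{DPV,PPV,T1}. As far as we know, all these results require $(M.2)$ when they are stated for weight sequences. Because of such restrictions, Debrouwere, Neyt, and Vindas \cite{DNV} avoided parametrices in their study of the space $\Bd$ of ultradistributions vanishing at infinity. By a duality argument they obtained the first structure theorem for $\Bd$ under $(M.1)$, $(M.2)'$, and a non-triviality assumption.

In this article we determine what the second structure theorem and the parametrix actually require. The notation is explained in Section \ref{s:prelim}. Our first result says that the hypotheses of \cite{DNV} already give the second structure theorem.

\begin{theorem}\label{t:B}
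Let $M_p$ satisfy $(M.1)$ and $(M.2)'$, and let $\omega$ be a weight function for which Assumption \ref{a:1} holds. Then $f\in\Bw$ if and only if
$$f=P(D)g$$
for an ultradifferential operator $P(D)$ of class $\ast$ and some $g\in C(\R^d)$ with $g/\omega$ bounded. Moreover, $f\in\Bd$ if and only if there is such a representation with $\lim_{|x|\to\infty}g(x)/\omega(x)=0$.
\end{theorem}

Expanding $P(D)$, one recovers \cite[Theorem 1]{DNV}, with all the $f_\alpha$ being multiples of one function. On open sets the remaining condition $(M.2)'$ is also necessary. We refer to \cite{Kaneko,T2} for earlier global representations.

\begin{theorem}\label{t:open}
Let $M_p$ satisfy $(M.1)$ and $(M.3)'$. The following statements are equivalent, where $P(D)$ stands for an ultradifferential operator of class $\ast$.
\begin{enumerate}[(i)]
\item $M_p$ satisfies $(M.2)'$.
\item Every $f\in\D^{\prime\ast}(\R^d)$ has the form $P(D)g$ near the origin, with $g$ continuous.
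\item For each open set $\Omega\subseteq\R^d$, every $f\in\D^{\prime(M_p)}(\Omega)$ of finite order (every $f\in\D^{\prime\{M_p\}}(\Omega)$) has the form $P(D)g$ on the whole of $\Omega$, with $g\in C(\Omega)$.
\end{enumerate}
\end{theorem}

Parametrices behave differently. We say that the class $\ast$ \emph{admits parametrices} if, for all $\ell,r>0$ and $N_p\in\RR^\ast$, there is an ultradifferential operator $P(D)$ of class $\ast$ such that
\begin{equation}\label{e:par}
P(D)G=\delta+\psi\qquad\text{for some }G\in\D^{N_p,\ell}_{B_r},\ \psi\in\D^\ast_{B_r}.
\end{equation}
Here $N_p=M_p$ in the Beurling case, while in the Roumieu case $N_p=r_1\cdots r_pM_p$ with $r_p$ increasing to infinity. In terms of the associated function $M$, put
$$\Theta_K(t)=\frac{M(Kt)}{t}\,\log^+\log\frac{M(Kt)}{M(t)},\qquad K>1 .$$

\begin{theorem}\label{t:par}
Let $M_p$ satisfy $(M.1)$, $(M.2)'$, and $(M.3)'$.
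\begin{enumerate}[(a)]
\item The class $(M_p)$ admits parametrices if and only if
\begin{equation}\label{e:L}
\lim_{t\to\infty}\Theta_K(t)=0\qquad\text{for all }K>1.
\end{equation}
\item If \eqref{e:L} holds, the class $\{M_p\}$ admits parametrices. If it admits parametrices, then $\Theta_K(t)=O(1)$ as $t\to\infty$, for all $K>1$.
\item With no further condition, for all $\ell,r>0$ and $N_p\in\RR^\ast$ there are ultradifferential operators $P_1(D),P_2(D)$ of class $\ast$ such that
$$P_1(D)G_1+P_2(D)G_2=\delta+\psi\qquad\text{for some }G_1,G_2\in\D^{N_p,\ell}_{B_r},\ \psi\in\D^{(M_p)}_{B_r}.$$
\end{enumerate}
\end{theorem}

Condition \eqref{e:L} is mild. It follows from $(M.2)^*$, which gives $M(2t)=O(M(t))$. It also follows from the pure growth condition $p\log\log p=o(M_p/M_{p-1})$, which gives $M(t)=o(t/\log\log t)$. Nevertheless, there is a sequence satisfying $(M.1)$, $(M.2)$, and $(M.3)'$ for which neither class admits parametrices (Example \ref{ex}). We do not close the gap between $o(1)$ and $O(1)$ in (b).

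The operators in \cite{K1,PPV} are canonical products with zeros on a few rays, and their growth is controlled only under regularity conditions on $M_p$. Without $(M.2)$, one cannot even afford to lose a constant factor in $\log|P|$. The number of zeros of $P$ at each scale is therefore essentially prescribed, and only their arrangement is free. For Theorem \ref{t:B} we put them on families of nearby circles. For Theorem \ref{t:par} we put them around slit annuli, in such a way that each annulus screens its interior from the potential of all larger zeros. The leakage through a slit of width $\theta$ can be made as small as $\exp(-e^{c/\theta})$, and the three circles theorem shows that this order is optimal. This explains the double logarithm in \eqref{e:L}.

After the preliminary Section \ref{s:prelim}, we construct fundamental solutions with prescribed decay in Section \ref{s:fund}. Theorems \ref{t:B}, \ref{t:open}, and \ref{t:par} are proved in Sections \ref{s:B}, \ref{s:open}, and \ref{s:par}. Section \ref{s:S} contains an application to S-asymptotics.

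\section{Preliminaries}\label{s:prelim}

The letters $C,c$ denote positive constants that may vary from line to line. We write $B_r=\{x\in\R^d:|x|\le r\}$, $D=-i\partial$, and $\widehat\varphi(\xi)=\mathcal F\varphi(\xi)=\int\varphi(x)e^{-ix\cdot\xi}dx$. The symbol $\ast$ stands for $(M_p)$ or $\{M_p\}$, and assertions in parentheses refer to the Roumieu case.

\subsection{Weight sequences}
A \emph{weight sequence} is a positive sequence with $M_0=1$ and $m_p=M_p/M_{p-1}\to\infty$. The conditions mentioned above are:
\begin{description}
\item[$(M.1)$] $m_p$ is non-decreasing;
\item[$(M.2)'$] $M_{p+1}\le CH^pM_p$ for some $C,H$;
\item[$(M.2)$] $M_{p+q}\le CH^{p+q}M_pM_q$ for some $C,H$;
\item[$(M.2)^*$] $2m_p\le m_{Qp}$ for some $Q\in\N$ and all large $p$;
\item[$(M.3)'$] $\sum 1/m_p<\infty$;
\item[$(M.3)$] $\sum_{q\ge p}1/m_q\le Cp/m_p$ for some $C$.
\end{description}
\emph{We always assume $(M.1)$}, so that $M_pM_q\le M_{p+q}$. The counting function and the associated function of $M_p$ are
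$$m(t)=\#\{p\ge1:m_p\le t\},\qquad M(t)=\sup_p\log\frac{t^p}{M_p}=\sum_{p\ge1}\log^+\frac t{m_p}.$$
Thus $M$ is a convex function of $\log t$, and
\begin{equation}\label{e:mM}
m(t)\log K\le M(Kt)-M(t)\le m(Kt)\log K,\qquad K\ge1 .
\end{equation}
Condition $(M.3)'$ implies $M(t)=o(t)$. Condition $(M.2)'$ is equivalent to $\liminf m(t)/\log t>0$. When it holds, \eqref{e:mM} shows that for each $a>0$ there is $K$ such that
\begin{equation}\label{e:abs}
M(t)+a\,m(t)+a\log t\le M(Kt)\qquad\text{for large }t.
\end{equation}

Let $\RR$ be the set of all sequences $N_p=r_1\cdots r_pM_p$, where $r_p$ is non-decreasing, $1\le r_p\le p$, and $r_p\to\infty$. Such sequences inherit $(M.1)$, $(M.2)'$, and $(M.3)'$ from $M_p$. Their counting and associated functions are denoted by $n$ and $N$; clearly $n\le m$ and $N\le M$. We let $\RR^\ast$ consist of $M_p$ alone in the Beurling case, and put $\RR^\ast=\RR$ in the Roumieu case. The next lemma is a standard device (cf.\ \cite[Section 3]{K1}).

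\begin{lemma}\label{l:R}
If $\kappa(t)\to\infty$, there is $N_p\in\RR$ with $n(t)\ge m(t/\kappa(t))$ and $N(t)\ge M(t/\kappa(t))$ for large $t$. Consequently, if the functions $\Phi_j$, $j\in\N$, satisfy $\Phi_j(t)\le M(ht)+C_{j,h}$ for all $h>0$, there is $N_p\in\RR$ with $\Phi_j\le N+C_j$ for all $j$.
\end{lemma}
\begin{proof}
Choose $t_i\uparrow\infty$ with $\kappa\ge i$ on $[t_i,\infty)$. Let $r_p$ be the smaller of $p$ and $\min\{i\ge1:p\le m(t_{i+1})\}$. Then $r_p\le\kappa(t)$ whenever $t\ge t_1$ and $p\le m(t)$, which gives the first assertion. For the second, note that $\Phi_j(t)\le M(t/i)$ for $t\geq t_{i,j}$. Hence $\Phi_j(t)\le M(t/\kappa(t))$ for each $j$ and large $t$, provided that $\kappa$ tends to infinity slowly enough.
\end{proof}

\subsection{Spaces and operators}
For a compact set $K$, the space $\D^{M_p,\ell}_K$ consists of the smooth functions supported in $K$ for which the norm $\sup_\alpha\|\varphi^{(\alpha)}\|_\infty/(\ell^{|\alpha|}M_\alpha)$ is finite, where $M_\alpha=M_{|\alpha|}$. The spaces $\D^\ast_K$, $\D^\ast$, $\E^\ast$, and $\D^{\prime\ast}$ are those of \cite{K1}. An element of $\D^{\prime(M_p)}(\Omega)$ has \emph{finite order} if there is one $\ell$ such that it is continuous for this norm on every $\D^{(M_p)}_K$, $K\subset\Omega$.

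A \emph{weight function} is a measurable $\omega:\R^d\to(0,\infty)$ such that $\omega$ and $1/\omega$ are locally bounded. Put
$$\|\varphi\|_{L^1_\omega}=\int|\varphi|\,\omega\,dx,\qquad\|\varphi\|_{M,\ell,\omega}=\sup_\alpha\frac{\|\varphi^{(\alpha)}\|_{L^1_\omega}}{\ell^{|\alpha|}M_\alpha}.$$
The space $\D^\ast_{L^1_\omega}$ consists of the smooth functions for which the latter norm is finite for all (for some) $\ell>0$, with its projective (inductive) limit topology. Its strong dual is $\Bw$, and $\Bd$ is the closure of $C_c(\R^d)$ in $\Bw$. We write $C_\omega$ for the Banach space of continuous $g$ with $\sup|g|/\omega<\infty$, and $C_{0,\omega}$ for the closure of $C_c(\R^d)$ in it. Finally, if $A_p$ is a weight sequence with associated function $A$, then $\GS(\R^d)$ consists of the $\varphi$ such that $|\varphi^{(\alpha)}(x)|\le C_\ell\,\ell^{|\alpha|}M_\alpha e^{-A(|x|/\ell)}$ for all $\ell>0$.

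\begin{assumption}\label{a:1}
For some weight sequence $A_p$ satisfying $(M.1)$ and $(M.2)'$, we have $\GS(\R^d)\ne\{0\}$ and $\omega(x+y)\le C\omega(x)e^{A(\lambda_0|y|)}$ for some $C,\lambda_0>0$ and all $x,y$.
\end{assumption}

This is the assumption of \cite{DNV} in the Beurling case. In the Roumieu case it is implied by theirs.

An entire function $P(z)=\sum c_\alpha z^\alpha$, and the operator $P(D)$, are \emph{of class $\ast$} if $|c_\alpha|\le C_LL^{|\alpha|}/M_\alpha$ for some (for all) $L>0$. Equivalently, $|P(z)|\le C_Le^{M(L|z|)}$ for some (for all) $L>0$ \cite[Proposition 4.5]{K1}. If $N_p\in\RR^\ast$, every function of class $(N_p)$ is of class $\ast$. Without $(M.2)$, the operator $P(D)$ need not act on $\D^{\prime\ast}$. However,
$$\ev{P(D)g}{\varphi}=\int g\,P(-D)\varphi\,dx$$
defines continuous mappings $C(\Omega)\to\D^{\prime\ast}(\Omega)$ and $C_\omega\to\Bw$, and this is all we need.

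If $F$ is an even entire function on $\C$, we call $P(z)=F\bigl(\sqrt{z_1^2+\dots+z_d^2}\,\bigr)$ its \emph{radial lift}. It is of the same class as $F$. For $\xi\in\R^d$ and $z\in\C^d$,
\begin{equation}\label{e:lift}
P(z)=F(\zeta)\quad\text{for some $\zeta$ with }\bigl|\zeta-|\xi|\bigr|\le3|z-\xi| .
\end{equation}
Indeed, take the root $\zeta$ with $\re\zeta\ge0$. If $|z-\xi|\le|\xi|$, use $|\zeta^2-|\xi|^2|\le3|\xi||z-\xi|$; otherwise use $|\zeta|\le|z|$.

\subsection{Counting zeros}
Both of our constructions distribute zeros in the following way. Given $\Lambda\ge2$ and $\lambda>0$, put
\begin{equation}\label{e:Rnu}
R_j=\lambda\Lambda^j,\qquad\nu_j=2\lfloor m(\Lambda^j)/2\rfloor .
\end{equation}

\begin{lemma}\label{l:count}
Let $a\ge1$ and $j\ge j_0\ge1$. Let $\Pi=\prod_{j_0<l\le j}\Pi_l$, where $\Pi_l$ is a polynomial of degree $\nu_l-\nu_{l-1}$ with $\Pi_l(0)=1$ and with all zeros in $R_l\le|z|\le aR_l$. Then, with $C$ independent of $j$ and $\Pi$,
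\begin{align*}
\log|\Pi(z)|&\le M(\Lambda^{j+2}),&&|z|\le R_{j+1},\\
\log|\Pi(z)|&\ge M(\Lambda^{j-1})+\nu_j-Cj,&&|z|\ge4aR_j .
\end{align*}
\end{lemma}
\begin{proof}
A zero $\zeta$ of $\Pi_l$ satisfies $|1-z/\zeta|\le\Lambda^{j+2-l}$ in the first case, and $|1-z/\zeta|\ge e\Lambda^{j-l}$ in the second. Summation by parts yields the upper bound $\log\Lambda\sum_{j_0<l\le j+1}\nu_l$ and the lower bound $\nu_j-\nu_{j_0}+\log\Lambda\sum_{j_0<l<j}(\nu_l-\nu_{j_0})$. Now apply \eqref{e:mM}.
\end{proof}

\section{Fundamental solutions with prescribed decay}\label{s:fund}

This section is devoted to the following result.

\begin{proposition}\label{p:fund}
Let $M_p$ satisfy $(M.2)'$. Let $\sigma$ be a concave increasing bijection of $[0,\infty)$ such that
\begin{equation}\label{e:H}
\int_1^\infty\frac{\min\{\sigma(s),M(t)\}}{s^2}\,ds=o(t),\qquad t\to\infty .
\end{equation}
For every $\ell>0$ there is an even entire function $F$ of class $(M_p)$ whose radial lift satisfies $|P(\xi)|\ge c(1+|\xi|)^{d+1}e^{M(2|\xi|/\ell)}$ on $\R^d$, and such that the fundamental solution $G=\mathcal F^{-1}(1/P)$ of $P(D)$ satisfies
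\begin{equation}\label{e:G}
|G^{(\alpha)}(x)|\le C\ell^{|\alpha|}M_\alpha e^{-\sigma(|x|)},\qquad x\in\R^d,\ \alpha\in\N^d .
\end{equation}
\end{proposition}

The factors of $F$ are supplied by the next lemma. Their zeros come close to the real axis only where the factor is already large.

\begin{lemma}\label{l:stair}
Let $n\ge0$ and $2\le k_0\le k_1\le\cdots$ be even integers with $\sum_{2^i\le n}1/k_i\le1/8$. There is an even polynomial $Q$ of degree $n$, with all zeros in $1\le|z|\le4$, such that:
\begin{enumerate}[(a)]
\item $|\log Q(z)|\le|z|^2$ for $|z|\le1$;
\item for every $x\ge1/2$ there is $i\geq 0$ with $\log|Q(z)|\ge2^{i-4}-1$ for $|z-x|\le1/(8k_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $n>0$. Write $n=\sum_{l\le I}a_lk_l+n'$, where $a_l=2^l$ for $l<I$, $0\le a_I<2^I$, and $0\le n'<k_I$. Then $2^I\le n$, so the radii $\rho_l=\exp(4\sum_{i\le l}1/k_i)$, $l\le I$, lie in $[1,2]$. Define
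$$Q(z)=\bigl(1+(z/4)^{n'}\bigr)\prod_{l=0}^{I}\bigl(1+(z/\rho_l)^{k_l}\bigr)^{a_l},$$
where the first factor is omitted if $n'=0$. For $|z|\le1$ we have $|z/\rho_l|^{k_l}\le e^{-4(l+1)}|z|^2$, which gives (a).

Let $\iota=\iota(z)$ be the number of $l<I$ with $\rho_l<|z|$, and suppose that $|\arg z|\le1/k_\iota$. Then $|1+(z/\rho_l)^{k_l}|$ is at least $\sqrt2$ for $l<\iota$, at least $1$ for $l=\iota$, and at least $1-e^{-4(l-\iota)}$ for $l>\iota$. The first factor of $Q$ has modulus at least $3/4$, since either $|z|\le2$, or $\iota=I$ and $n'|\arg z|\le1$. Therefore
$$\log|Q(z)|\ge(2^\iota-1)\log\sqrt2-2\sum_{l>\iota}2^le^{-4(l-\iota)}-\log\frac43\ge2^{\iota-2}-1 .$$
Given $x\ge1/2$, take $i=\iota(x)+1$. If $|z-x|\le1/(8k_i)$, then $|\log(z/x)|\le1/(2k_i)$. As $\log(\rho_l/\rho_{l-1})=4/k_l$, this forces $i-2\le\iota(z)\le i$ and $|\arg z|\le1/k_{\iota(z)}$. This proves (b).
\end{proof}

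\begin{proof}[Proof of Proposition \ref{p:fund}]
Define $s_i$ by $\sigma(s_i)=2^i$. By concavity $s_{i+1}\ge2s_i$. Integrating over the intervals $[s_i,2s_i]$ in \eqref{e:H}, we get $\sum_{2^i\le M(t)}2^i/s_i=o(t)$. Hence the numbers $w_i=\max_{l\le i}2^{l-i}\,(2^l/s_l)$ satisfy
\begin{equation}\label{e:w}
w_i\ge2^i/s_i,\qquad w_i/2\le w_{i+1}\le w_i,\qquad\sum_{2^i\le m(t)}w_i=o(t).
\end{equation}

Put $b=384e^2\sqrt d$, and use \eqref{e:Rnu} with $\Lambda=64$ and $\lambda=\ell/(2\Lambda^3)$. For a given $j$, let $k_i$ be the largest even integer not exceeding $R_j/(bw_i)$. By \eqref{e:w}, there is $j_0\geq1$ such that Lemma \ref{l:stair} applies to these $k_i$ and $n=\nu_j-\nu_{j-1}$ whenever $j>j_0$. Call the resulting polynomial $Q_j$, and set
$$F_0(z)=\prod_{j>j_0}Q_j(z/R_j).$$
By Lemmas \ref{l:stair}(a) and \ref{l:count}, the product converges and $\log|F_0(z)|\le M(\Lambda^{j+2})+2$ for $|z|\le R_{j+1}$. So $F_0$ is of class $(M_p)$.

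Let $R_j/2\le x\le R_{j+1}/2$ with $j>j_0$, and let $i$ be given by Lemma \ref{l:stair}(b) for $Q_j$ at $x/R_j$. If $|\zeta-x|\le bw_i/8$, then $|\zeta-x|\le R_j/(8k_i)$ and $16R_{j-1}\le|\zeta|\le R_{j+1}$. We apply Lemma \ref{l:count} to the factors before $Q_j$, and Lemma \ref{l:stair}(a) to those after it. This gives
$$\log|F_0(\zeta)|\ge M(\Lambda^{j-2})+2^{i-4}-Cj\ge M(2x/\ell)+2^{i-4}-C\log(2+x).$$
For $0\le x\le R_{j_0+1}/2$ the last bound holds with $i=0$, by Lemma \ref{l:stair}(a). Let $F(\zeta)=(\zeta^2+b^2w_0^2)^aF_0(\zeta)$ with a large integer $a$. By \eqref{e:abs}, $F$ is still of class $(M_p)$. For every $x\ge0$ there is now an $i$ such that
$$|F(\zeta)|\ge c(1+x)^{d+1}\exp\bigl(M(2x/\ell)+2^{i-4}\bigr),\qquad|\zeta-x|\le bw_i/8 .$$

It remains to prove \eqref{e:G}. If $|z-\xi|\le bw_0$, then $|z^\alpha|\le C\ell^{|\alpha|}M_\alpha e^{M(2|\xi|/\ell)}$. By \eqref{e:lift} and Cauchy's inequalities,
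$$\Bigl|\partial_{\xi_l}^q\frac{\xi^\alpha}{P(\xi)}\Bigr|\le\frac{C\ell^{|\alpha|}M_\alpha}{(1+|\xi|)^{d+1}}\,\sup_i\Bigl(\frac{24q}{bw_i}\Bigr)^qe^{-2^{i-4}},\qquad q\in\N,\ 1\le l\le d .$$
The case $q=0$ gives \eqref{e:G} for $|x|<s_0$. For $s_h\le|x|<s_{h+1}$, take $q=2^h$. We have $w_h/w_i\le\max\{1,2^{i-h}\}$, and $ye^{-y/16}\le16$ for $y\geq0$. So the supremum is at most $(384q/(bw_h))^q\le(384s_h/b)^q$. Choose $l$ with $|x_l|\ge|x|/\sqrt d$ and integrate by parts $q$ times. We obtain $|G^{(\alpha)}(x)|\le C\ell^{|\alpha|}M_\alpha e^{-2q}$, and $2q\ge\sigma(|x|)$.
\end{proof}

\begin{remark}
For $\sigma(s)=\sqrt s$, condition \eqref{e:H} always holds. For linear $\sigma$ it reads $\log M(t)=o(t)$. This very weak growth condition and $(M.2)'$ thus replace $(M.2)$ and the regularity condition $(M.5)$ used in \cite[Proposition 2.2]{PPV} to construct exponentially decreasing fundamental solutions.
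\end{remark}

\section{The structure of $\Bw$ and $\Bd$}\label{s:B}

Here we work under the hypotheses of Theorem \ref{t:B}. Put
$$\sigma_0(s)=\sup_{x\in\R^d,\ |y|\le s}\log\frac{\omega(x+y)}{\omega(x)},\qquad v(y)=e^{\sigma_0(|y|)} .$$
The function $\sigma_0$ is non-negative, non-decreasing, and subadditive, and $\sigma_0(s)\le A(\lambda_0s)+C$. We have $\|\varphi*\phi\|_{L^1_\omega}\le\|\varphi\|_{L^1_\omega}\|\phi\|_{L^1_v}$. The algebra $\GS(\R^d)$ is contained in $\D^{(M_p)}_{L^1_v}$ and is invariant under translation, dilation, reflection, and conjugation. We may therefore fix in it an even function $\chi\ge0$ with $\int\chi=1$.

We first check that Proposition \ref{p:fund} is applicable. Estimates of this type go back to Hirschman \cite{Hirschman}, and we use Beurling's truncation argument (cf.\ \cite[Chapter VII]{Koosis}). See \cite{Neyt} for recent work on non-triviality.

\begin{lemma}\label{l:H}
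There is a concave increasing bijection $\sigma$ of $[0,\infty)$ that satisfies \eqref{e:H} and $v(x)e^{-\sigma(|x|)}\le Ce^{-\sqrt{|x|}}$.
\end{lemma}
\begin{proof}
The function $\sigma_1(s)=\inf_{r>0}(1+s/r)\sigma_0(r)$ is concave, continuous, and non-decreasing. By subadditivity, $\sigma_0\le\sigma_1\le2\sigma_0$ on $(0,\infty)$. We take $\sigma(s)=\sigma_1(s)-\sigma_1(0)+\sqrt s$. It is enough to verify \eqref{e:H} with $A(\lambda_0s)$ in place of $\sigma(s)$.

Restricting a translate of $\chi$ to a line, we find $\varphi\in\GS(\R)$ with $\varphi(0)=1$. Put
$$\varphi_t(z)=\frac1{2\pi}\int_{-t}^t\widehat\varphi(\xi)e^{i(\xi+t)z}d\xi .$$
Then $|\varphi_t|\le C$ and $|\varphi_t'|\le Ct$ on the upper half-plane. So $|\varphi_t(ic/t)|\ge1/2$ for a fixed $c>0$ and large $t$. Given $h>0$, we have $\int_{|\xi|>t}|\widehat\varphi|\le e^{-M(ht)}$ for large $t$, and then
$$|\varphi_t(x)|\le C\exp\bigl(-\min\{A(\lambda_0|x|),M(ht)\}\bigr),\qquad x\in\R .$$
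The Poisson inequality for $\log|\varphi_t|$ at $ic/t$ yields $\int_1^\infty\min\{A(\lambda_0s),M(ht)\}s^{-2}ds\le Ct$ for large $t$. Since $C$ does not depend on $h$, the lemma follows.
\end{proof}

The next lemma reduces the Roumieu case to the Beurling case. Its proof is a variant of the short-time Fourier transform arguments in \cite[Section 3]{DNV}.

\begin{lemma}\label{l:proj}
For every $f\in\Bw$ there are $N_p\in\RR^\ast$ and $\ell>0$ such that $|\ev f\varphi|\le C\|\varphi\|_{N,\ell,\omega}$ for all $\varphi\in\D^{(M_p)}_{L^1_\omega}$.
\end{lemma}
\begin{proof}
Only the Roumieu case needs proof. Put $\chi^\xi(x)=e^{i\xi\cdot x}\chi(x)$. Leibniz' rule and integration by parts give
$$\|\chi^\xi\|_{M,h,v}\le C_he^{M(2|\xi|/h)},\qquad\|\varphi*\chi^\xi\|_{L^1_\omega}\le C_\ell\|\varphi\|_{N,\ell,\omega}\,e^{-N(|\xi|/(2\ell\sqrt d))},$$
for all $h,\ell>0$, and for $N_p\in\RR$ or $N_p=M_p$. Fourier inversion gives $\varphi=c\int\varphi*\chi^\xi*\chi^\xi\,d\xi$, where $1/c=(2\pi)^d\int\chi^2$. By the two estimates and \eqref{e:abs}, this integral converges in the norm $\|\cdot\|_{M,1,\omega}$. Since $f$ is continuous for every norm $\|\cdot\|_{M,h,\omega}$, the first estimate and Lemma \ref{l:R} provide $N_p\in\RR$ such that
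$$|\ev f{\phi*\chi^\xi}|\le C\|\phi\|_{L^1_\omega}e^{N(|\xi|)},\qquad\phi\in L^1_\omega .$$
Take $\phi=\varphi*\chi^\xi$ and integrate in $\xi$. For small $\ell$, the second estimate and \eqref{e:abs} for $N_p$ give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
If $g\in C_c^\infty(\R^d)$, the series $\sum c_\alpha D^\alpha g$ converges in $\Bw$, so $P(D)g\in\Bd$. By density $P(D)$ maps $C_{0,\omega}$ into $\Bd$. Thus the conditions are sufficient.

Let now $f\in\Bw$, and take $N_p$ and $\ell$ from Lemma \ref{l:proj}. Since $N\le M$, Lemma \ref{l:H} allows us to apply Proposition \ref{p:fund} to $N_p$. We obtain an even $P$ of class $\ast$ such that $G=\mathcal F^{-1}(1/P)$ satisfies $\|G\|_{N,\ell/2,v}<\infty$. For $0<\varepsilon\le1$, put $\chi_\varepsilon=\varepsilon^{-d}\chi(\cdot/\varepsilon)$ and $G_\varepsilon=G*\chi_\varepsilon\in\D^{(M_p)}_{L^1_v}$.

Each derivative of $G_\varepsilon$ tends to that of $G$ in $L^1_v$, and $\|G_\varepsilon\|_{N,\ell/2,v}$ stays bounded. Hence $\|G_\varepsilon-G\|_{N,\ell,v}\to0$. For the same reason, translations act continuously on $\D^\ast_{L^1_\omega}$, and $\chi_\varepsilon*\varphi\to\varphi$ in that space. Since $\|\phi(x-\cdot)\|_{L^1_\omega}\le\omega(x)\|\phi\|_{L^1_v}$, the continuous functions
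$$g_\varepsilon(x)=\ev f{G_\varepsilon(x-\cdot)}$$
belong to $C_\omega$ and satisfy $|g_\varepsilon-g_{\varepsilon'}|\le C\omega\,\|G_\varepsilon-G_{\varepsilon'}\|_{N,\ell,v}$. So they converge in $C_\omega$ to some $g$.

The series $P(D)G_\varepsilon$ converges in $L^1_v$, and its Fourier transform is $\widehat{\chi_\varepsilon}$. Therefore, for $\varphi\in\D^\ast_{L^1_\omega}$,
$$\int g_\varepsilon\,P(D)\varphi\,dx=\ev f{G_\varepsilon*P(D)\varphi}=\ev f{\chi_\varepsilon*\varphi}.$$
Letting $\varepsilon\to0$, we find $P(D)g=f$.

Finally, fix $\varepsilon$. The set $\{G_\varepsilon(x-\cdot)/\omega(x):x\in\R^d\}$ is bounded in $\D^\ast_{L^1_\omega}$. So convolution with $G_\varepsilon$ is continuous from $\Bw$ to $C_\omega$, and it maps $C_c(\R^d)$ into $C_{0,\omega}$. If $f\in\Bd$, it follows that all $g_\varepsilon$, and hence $g$, lie in $C_{0,\omega}$.
\end{proof}

\section{The structure of ultradistributions on open sets}\label{s:open}

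We now assume $(M.3)'$ and prove Theorem \ref{t:open}. Local representations will be glued by Malgrange's approximation method \cite{Malgrange}. In view of Theorem \ref{t:par}, we cannot count on any ellipticity of $P(D)$. The rotational symmetry of $P$ provides a substitute.

\begin{lemma}\label{l:uc}
Let $G$ be as in Proposition \ref{p:fund}. Let $\mu$ be a compactly supported measure and let $U$ be a connected open set disjoint from $\supp\mu$. If $\mu*G$ vanishes on a non-empty open subset of $U$, it vanishes on $U$.
\end{lemma}
\begin{proof}
It suffices to show that $\mu*G=0$ on $B_r$ if $B_r\subset U$ and $\mu*G=0$ near the origin. Let $w$ and $w_0$ solve the wave equation with Cauchy data $(\mu*G,0)$ and $(\mu,0)$. Their Fourier transforms in $x$ are $\cos(t|\xi|)\widehat\mu(\xi)/F(|\xi|)$ and $\cos(t|\xi|)\widehat\mu(\xi)$. For small $\varepsilon$ and $|x|<\varepsilon$, finite propagation speed gives $w=0$ for $|t|<\varepsilon$ and $w_0=0$ for $|t|<r-\varepsilon$.

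Take a non-zero even $\phi\in\D^{(M_p)}_{[-\varepsilon,\varepsilon]}$. Then $\tau=F(D_t)\phi$ is a non-zero continuous function supported in $[-\varepsilon,\varepsilon]$, and $\tau*_tw=\phi*_tw_0$. Hence $\tau*_t(1_{t>0}w)$ vanishes for $t<r-2\varepsilon$ and $|x|<\varepsilon$. By Titchmarsh's convolution theorem and evenness in $t$, we get $w=0$ for $|t|<r-3\varepsilon$ and $|x|<\varepsilon$. The global Holmgren theorem \cite[Theorem 8.6.8]{H} now shows that $w=0$ for $|t|+|x|<r-3\varepsilon$. Put $t=0$ and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:open}]
(i) $\Rightarrow$ (iii): Exhaust $\Omega$ by compact sets $\emptyset=K_0\subseteq K_1\subseteq\cdots$ such that no component of $\Omega\setminus K_j$ is relatively compact in $\Omega$. By a partition of unity, $f=\sum_{j\ge0}f_j$, where $f_j$ has compact support in $\Omega\setminus K_j$. There are $N_p\in\RR^\ast$ and $h>0$, independent of $j$, with $|\widehat{f_j}(\xi)|\le C_je^{N(h|\xi|)}$. In the Beurling case this is because $f$ has finite order, and in the Roumieu case it follows from Lemma \ref{l:R}. Apply Proposition \ref{p:fund} to $N_p$, $\ell=2/h$, and $\sigma(s)=\sqrt s$. Then $g_j=\mathcal F^{-1}(\widehat{f_j}/P)$ is continuous and $P(D)g_j=f_j$.

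Starting from $u_0=0$, we choose finite linear combinations $u_j$ of Dirac measures in $\Omega\setminus K_j$ such that
$$|g_j+(u_j-u_{j+1})*G|\le2^{-j}\quad\text{on }K_j .$$
To see that $u_{j+1}$ exists, let $\mu$ be a measure on $K_j$ that annihilates $G(\cdot-y)$ for all $y\in\Omega\setminus K_{j+1}$. By Lemma \ref{l:uc}, $\mu*G=0$ on $\Omega\setminus K_j$. With mollifiers $\phi_\varepsilon\in\D^{(M_p)}_{B_\varepsilon}$ we get
$$\int(g_j+u_j*G)\,d\mu=\lim_{\varepsilon\to0}\int\bigl((f_j+u_j)*\phi_\varepsilon\bigr)\,(\mu*G)\,dx=0,$$
and the Hahn--Banach theorem applies. The series $g=\sum_j(g_j+(u_j-u_{j+1})*G)$ converges locally uniformly in $\Omega$, and $P(D)g=\sum_j(f_j+u_j-u_{j+1})=f$.

(iii) $\Rightarrow$ (ii): Take for $\Omega$ a ball.

(ii) $\Rightarrow$ (i): Suppose that $(M.2)'$ fails. There are $t_j\to\infty$ and a non-decreasing function $\kappa\to\infty$ with $m(t_j)\log\kappa(t_j)=o(\log t_j)$. Take $N_p$ from Lemma \ref{l:R}, and define $f\in\D^{\prime\ast}(\R^d)$ by $\ev f\varphi=\sum_pD_1^p\varphi(0)/N_p$. Assume that $f=P(D)g$ near the origin.

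Let $\phi\in\D^{(M_p)}(\R^d)$ have small support and equal $1$ near $0$. Let $\beta$ be a Schwartz function with $\beta(0)=1$, such that $\widehat\beta\ge0$ is supported in $\{\xi_1\ge1,\ |\xi|\le2\}$. Put $\varphi_R(x)=\phi(x)\beta(Rx)$. Then $\ev f{\varphi_R}\ge e^{N(R)}$. On the other hand, Bernstein's inequality gives $\|\varphi_R^{(\alpha)}\|_{L^1}\le C_hR^{-d}(2h)^{|\alpha|}M_\alpha e^{M(2R/h)}$ for all $h>0$. Thus $e^{N(R)}\le CR^{-d}e^{M(LR)}$ for some $L\ge1$. For $R=t_j/L$, \eqref{e:mM} yields $d\log t_j\le C+m(t_j)\log(L\kappa(t_j))$, a contradiction.
\end{proof}

\section{The existence of parametrices}\label{s:par}

In this section $M_p$ satisfies $(M.2)'$ and $(M.3)'$, and we prove Theorem \ref{t:par}.

\subsection{The obstruction}
A parametrix keeps the zeros of $P$ away from the real axis. This limits the speed at which $P$ can become large.

\begin{lemma}\label{l:three}
Let $0<W\le a\le b$ and $0<U_1\le U_2$. Let $F$ be an entire function with $|F|>1$ on $[a,b]$ and with no zeros at distance less than $W$ from $[a,b]$. If $\log|F(z)|\le U_1$ for $|z|\le2a$ and $\log|F(z)|\le U_2$ for $|z|\le2b$, then
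$$\log\frac{U_2}{U_1}\le2^{9b/W}\log\frac{5U_2}{\log|F(b)|}.$$
\end{lemma}
\begin{proof}
Let $\Phi$ be the branch of $\log\bigl(F(z)\overline{F(\bar z)}\bigr)$ that is positive on $[a,b]$. By the Borel--Carath\'eodory inequality, $|\Phi(z)|\le10U_2$ if $|z-x|\le W/2$ for some $x\in[a,b]$, and $|\Phi(z)|\le10U_1$ if $|z-a|\le W/2$. Put
$$\gamma(x)=\log(10U_2)-\max_{|z-x|\le W/8}\log|\Phi(z)| .$$
The three circles theorem with radii $W/8$, $W/4$, $W/2$ gives $\gamma(x)\le2\gamma(x')$ for $x,x'\in[a,b]$ with $|x-x'|\le W/8$. Hence $\gamma(a)\le2^{9b/W}\gamma(b)$. Since $\Phi(b)=2\log|F(b)|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{t:par}]
Suppose that \eqref{e:par} holds with $r=1$ and $\ell=1/2$. Put $F(z)=P(z,0,\dots,0)$. Taking Fourier transforms, we find $F\widehat G=1+\widehat\psi$ on the first complex coordinate axis. There $|\widehat G(x)|\le Ce^{-N(2|x|)}$ for real $x$, and $|\widehat\psi(z)|\le C_he^{|\im z|-M(2h|z|)}$ for all (for some) $h>0$. It follows that $\log|F(x)|\ge N(x)$ for large $x$. It also follows that, for all (for some) $h>0$,
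\begin{equation}\label{e:zf}
|\im z|\ge M(h|z|)\quad\text{for all sufficiently large zeros $z$ of $F$}.
\end{equation}
Fix $K>1$ and write $y=t/M(Kt)$, so that $y\to\infty$ as $t\to\infty$.

\emph{The Beurling case.} Choose $L\ge1$ with $\log|F(z)|\le M(L|z|)$ for large $|z|$, and fix $j\ge1$. We only need to consider large $t$ with $M(Kt)\ge2M(t)$, for otherwise $\Theta_K(t)=0$. Convexity then gives $M(K^{2j}t)\ge jM(Kt)$. By \eqref{e:zf} with $h=4LK^{2j}$, Lemma \ref{l:three} applies with
$$a=t/(2L),\quad b=Kt,\quad W=jM(Kt),\quad U_1=M(t),\quad U_2=t/5 .$$
It yields $\log(M(Kt)/M(t))\le2^{9Ky/j}\log y$. Hence $\limsup\Theta_K(t)\le9K/j$, and $j$ is arbitrary.

\emph{The Roumieu case.} Suppose that $\Theta_K(t_j)\ge j^2$ for some $t_j\uparrow\infty$. By Lemma \ref{l:R} there is $N_p\in\RR$ with $N(jKt_j)\ge M(Kt_j)$ for large $j$. Take a parametrix for this $N_p$, and take $h$ from \eqref{e:zf}. Since $F$ is of class $\{M_p\}$, Lemma \ref{l:three} applies for $t=t_j$, $j$ large, with
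$$a=2Kt/h,\quad b=jKt,\quad W=M(Kt),\quad U_1=M(t),\quad U_2=jt/5 .$$
It yields $\log(M(Kt)/M(t))\le2^{9jKy}\log(jy)$. Thus $\Theta_K(t_j)=O(j)$, a contradiction.
\end{proof}

\begin{example}\label{ex}
Let $q_1=1$ and $q_j=2^{2^{j^3}}$ for $j\ge2$. Define
$$m_p=\min\{j^2p^2/q_j,\ (j+1)^2q_{j+1}\},\qquad q_j\le p\le q_{j+1}.$$
This sequence is non-decreasing, and $\sum_{q_j<p\le q_{j+1}}1/m_p\le2/j^2$. Moreover $m_p/p^2$ is non-increasing, so $M_{p+q}\le4^{p+q}M_pM_q$. Hence $(M.1)$, $(M.2)$, and $(M.3)'$ hold. For $t_j=j^2q_j/2$ with $j\geq2$ we have $M(t_j)\le m(t_j)\log t_j\le2q_j^{3/4}\log t_j$, while $M(4t_j)\ge q_j\log2$. Therefore $\Theta_4(t_j)\ge cj^{-2}\log\log q_j\to\infty$. Neither $(M_p)$ nor $\{M_p\}$ admits parametrices.
\end{example}

\subsection{Screening by a slit annulus}
The sufficiency proof rests on the following lemma. We first construct a potential, and then discretize its mass in the usual way (cf.\ \cite{Y}).

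\begin{lemma}\label{l:screen}
There are absolute constants $\varepsilon\in(0,1/2]$ and $k_0,C_0\ge1$ with the following property. Let $n\in\N$ and $k\ge k_0$. Let $\Psi$ be holomorphic for $|w|<e^{14}$ and real on the real axis, with $\Psi(0)=0$ and $|\Psi|\le\varepsilon n$. Then there is a real polynomial $q$ of degree $n$, with $q(0)=1$ and with all zeros in
$$S=\{w:e^2\le|w|\le e^{10},\ |\arg w|\ge1/k\},$$
such that $U=\log|q|+\re\Psi$ satisfies
$$|U|\le\eta\ \text{ for }|w|\le1,\qquad U\ge-\eta\ \text{ on }[0,e^{14}),\qquad\text{where }\eta=C_0k+n\exp(-e^{k/2}).$$
\end{lemma}
\begin{proof}
We may assume $n\ge1$. Write $w=e^{s+i\phi}$ and put
$$\theta=1/k,\qquad\beta=\exp(-e^k/4),\qquad\Psi_0=\Psi/n .$$
All implied constants in this proof are absolute.

\emph{Step 1: a holomorphic cut-off.} Fix a smooth function $X_0$ with $X_0=0$ on $(-\infty,4]$, $X_0=1$ on $[5,\infty)$, and $X_0'>0$ on $(4,5)$. Let $E(\zeta)=ck\exp(-\cosh k\zeta)$, where $c$ is chosen so that $\int_\R E=1$. For $|\phi|\le\theta$ we have $|E(s+i\phi)|\le ck\exp(-e^{k|s|}/4)$, and $\int E(s+i\phi)ds=1$ by Cauchy's theorem. Hence $X(\zeta)=\int X_0(x)E(\zeta-x)dx$ is holomorphic near the strip $|\im\zeta|\le\theta$, and
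$$X^{(j)}(s+i\phi)=X_0^{(j)}(s)+O(\theta),\qquad|\phi|\le\theta,\ j=0,1,2 .$$
For $s\notin(3,6)$ the error is even $O(\beta)$. On the real axis $0\le X\le1$. Put $Y(\zeta)=\int_2^\zeta X$ and $a=6-Y(6)$. Then $Y(6)\ge1/2$ if $k_0$ is large.

\emph{Step 2: an almost subharmonic function.} Let $\tau$ be the continuous $2\pi$-periodic function that equals $\phi$ on $[-\theta,\theta]$ and is affine on $[\theta,2\pi-\theta]$. Put $\tilde\zeta=s+i\tau(\phi)$. Fix a smooth function $b$ that is positive on $(2,10)$, vanishes elsewhere, and satisfies $b''\ge b$ outside $[17/4,19/4]$. For instance, take $b(s)=\int_2^s\sinh(s-x)e^{-1/(x-2)}dx$ on $[2,17/4]$, and proceed symmetrically on $[19/4,10]$. Fix $\gamma>0$ with $2\gamma|b''-b|\le X_0'$ on $[17/4,19/4]$. For $2\le s\le10$ define
$$u_1=\re\bigl[Y(\tilde\zeta)+X(\tilde\zeta-3)\Psi_0(w)\bigr],\qquad u_2=\gamma\,b(s)\max\{\cos\theta-\cos\phi,0\}.$$
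Both functions are continuous and even in $\phi$, and both are harmonic for $|\phi|<\theta$. For $\theta<\phi<2\pi-\theta$, their Laplacians in $(s,\phi)$ are
$$\Delta u_1=X_0'(s)+O(\theta+\varepsilon),\qquad\Delta u_2=\gamma(b''-b)(\cos\theta-\cos\phi)+\gamma b\cos\theta .$$
On the segments $\phi=\pm\theta$, the distributional Laplacians have line densities equal to the jumps of $\partial_\phi u_1$ and $\partial_\phi u_2$. The jump of $\partial_\phi u_2$ is $\gamma b\sin\theta$. The function $Z(\zeta)=X(\zeta)+X'(\zeta-3)\Psi_0(e^\zeta)$ is real on the real axis, so the jump of $\partial_\phi u_1$ is
$$\frac\pi{\pi-\theta}\im Z(s+i\theta)=\frac\pi{\pi-\theta}\int_0^\theta\re Z'(s+i\phi)\,d\phi=\theta\bigl(X_0'(s)+O(\theta+\varepsilon)\bigr).$$
As $b$ is bounded below on $[3,9]$, we can fix $\varepsilon$ and $k_0$ so that $\Delta(u_1+u_2)$ is a positive measure for $3\le s\le9$. For the remaining values of $s$, the measure $\Delta u_2$ is positive.

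For $2\le s\le3$ we have $u_1=O(\beta)$, and for $9\le s\le10$ we have $u_1=s-a+\re\Psi_0+O(\beta)$. Off the two segments, these estimates also hold for derivatives up to order two. We multiply the two error terms by fixed cut-off functions of $s$, so that they vanish near $s=2$ and $s=10$ and are unchanged near $s=3$ and $s=9$. Then $u_1+u_2$ extends to a function $u$ on $|w|<e^{14}$ with
$$u=0\ \text{ for }|w|\le e^2,\qquad u=\log|w|-a+\re\Psi_0\ \text{ for }|w|\ge e^{10}.$$
Moreover $\Delta u=2\pi(\mu+\mu')$. Here $\mu$ is a positive measure on $S$ that is symmetric under conjugation and does not charge the real axis. The measure $\mu'$ consists of an area density $O(\beta)$ on $S$ and line densities $O(\beta)$ on the two segments.

On the positive axis we have $u\ge-O(\beta)$. Indeed, $Y\ge0$ and $X(s-3)=O(\beta)$ for $2\le s\le6$, while $Y\ge1/2\ge|\Psi_0|$ for $s\ge6$.

Extend $u-\re\Psi_0$ to $\C$ by $\log|w|-a$. This function vanishes at $0$, so Liouville's theorem shows that it equals $\int\log|1-w/\zeta|\,d(\mu+\mu')(\zeta)$ and that $(\mu+\mu')(S)=1$. Consequently $\mu(S)=1+O(\beta)$, and
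\begin{equation}\label{e:pot}
\int\log|1-w/\zeta|\,d\mu(\zeta)+\re\Psi_0(w)=u(w)+O(\beta),\qquad|w|<e^{14}.
\end{equation}

\emph{Step 3: discretization.} Let $S^+$ be the upper half of $S$, a closed Jordan domain. Let $\mu^*$ be the balayage of $n\mu|_{S^+}$ onto $\partial S^+$. Its mass is $T=n/2+O(n\beta)$. Suppose that $|w|\le1$ or $w\in[0,e^{14})$. Then $w$ is at distance at least $c\theta$ from $S^+$. So $h_w(\zeta)=\log|1-w/\zeta|$ is harmonic near $S^+$, and the balayage does not change its integral. Furthermore, the supremum of $|h_w|$ and the total variation of $h_w$ on $\partial S^+$ are $O(k)$.

Traverse $\partial S^+$ once, and for each integer $1\le l\le T$ let $\zeta_l$ be the point where the accumulated mass of $\mu^*$ reaches $l$. Then $\sum_lh_w(\zeta_l)=\int h_w\,d\mu^*+O(k)$. We take the points $\zeta_l$ and $\overline{\zeta_l}$ as the zeros of $q$. To make the degree exactly $n$, we delete conjugate pairs or add zeros at $-e^2$; this affects $O(1+n\beta)$ zeros. By \eqref{e:pot}, $U(w)=nu(w)+O(k+kn\beta)$ for the $w$ under consideration. Since $k\beta=o(\exp(-e^{k/2}))$, the lemma follows after enlarging $k_0$.
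\end{proof}

We now nest these annuli, working from the outside inwards.

\begin{proposition}\label{p:entire}
There is an absolute constant $\Lambda\ge e^{20}$ with the following property. For every $h>0$ there are $\lambda,c>0$ and an even entire function $F$ of class $(M_p)$ such that
$$|F(x)|\ge c(1+|x|)^{d+1}e^{M(h|x|)},\qquad x\in\R,$$
and such that every zero $z\ne\pm i$ of $F$ satisfies, for some $j$,
\begin{equation}\label{e:zeros}
\lambda\Lambda^j\le|z|\le e^5\lambda\Lambda^j,\qquad|\im z|\ge c|z|\Bigl(1+\log^+\log\frac{m(\Lambda^j)}{m(\Lambda^{j-1})}\Bigr)^{-1}.
\end{equation}
\end{proposition}
\begin{proof}
Let $\varepsilon,k_0,C_0$ be as in Lemma \ref{l:screen}. Fix $\Lambda\ge e^{20}$ with $2e^{14}/(\Lambda^2-e^{14})\le\varepsilon/4$, and use \eqref{e:Rnu} with $\lambda=1/(e^7h\Lambda^2)$. For large $j$ put
$$k_j=k_0+2\log\log(4\nu_j/\nu_{j-1}).$$
By $(M.3)'$ we have $k_j=O(\log j)$, and by $(M.2)'$ we have $\nu_{j-1}\ge cj$. So there is $j_0\geq1$ such that
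\begin{equation}\label{e:eta}
C_0k_j+\nu_j\exp(-e^{k_j/2})\le\nu_{j-1}/2,\qquad j>j_0 .
\end{equation}

Fix $J>j_0$ and put $T_{J+1}=1$. For $j=J,\dots,j_0+1$ we construct $T_j(z)=q_j(z^2/R_j^2)\,T_{j+1}(z)$, where $q_j$ is given by Lemma \ref{l:screen} with $n=(\nu_j-\nu_{j-1})/2$ and $k=k_j$, in such a way that
\begin{equation}\label{e:ind}
\bigl|\log|T_j(z)|\bigr|\le\nu_{j-1}\ \text{ for }|z|\le R_j,\qquad\log|T_j|\ge-\nu_{j-1}\ \text{ on }[0,e^7R_j).
\end{equation}
Suppose that $T_{j+1}$ has been found. It is real and even, so $\Psi(w)=\log T_{j+1}(R_j\sqrt w)$ is holomorphic for $|w|\le\Lambda^2$ and real on the real axis, with $\Psi(0)=0$ and $|\re\Psi|\le\nu_j$. The Borel--Carath\'eodory inequality gives $|\Psi|\le\varepsilon\nu_j/4$ for $|w|\le e^{14}$. If $\nu_j\ge2\nu_{j-1}$, then $|\Psi|\le\varepsilon n$ on this disc, and we apply Lemma \ref{l:screen} to $\Psi$. Otherwise $|\Psi|\le\nu_{j-1}/2$ there, and we apply the lemma to the zero function. In both cases \eqref{e:eta} gives \eqref{e:ind}.

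Let $F_J=T_{j_0+1}$ and $j_0\le j\le J$. We use \eqref{e:ind} for $T_{j+1}$, and Lemma \ref{l:count} with $a=e^5$ for $F_J/T_{j+1}$. With $C$ independent of $j$ and $J$, we obtain
\begin{align*}
\log|F_J(z)|&\le M(\Lambda^{j+2})+\nu_j,&&|z|\le R_{j+1},\\
\log|F_J(x)|&\ge M(\Lambda^{j-1})-Cj\ge M(hx)-Cj,&&e^7R_j\le x<e^7R_{j+1}.
\end{align*}
By Montel's theorem, a subsequence of $(F_J)$ converges to an even entire function $F_\infty$ that satisfies these bounds for all $j\geq j_0$. By Hurwitz's theorem, each zero of $F_\infty$ satisfies $R_j\le|z|\le e^5R_j$ and $|\im z|\ge|z|\sin(1/(2k_j))$ for some $j>j_0$. In view of \eqref{e:abs}, we may take $F(z)=(1+z^2)^aF_\infty(z)$ with a large integer $a$.
\end{proof}

\subsection{Construction of the parametrices}
It remains to pass from zero-free regions to parametrices. Fix $\ell,r>0$ and $N_p\in\RR^\ast$.

\begin{lemma}\label{l:par}
Let $F_i$ be finitely many even entire functions of class $(N_p)$ with $|F_i(x)|\ge c(1+|x|)^{d+1}e^{N(2|x|/\ell)}$ on $\R$, and let $P_i$ be their radial lifts. Let $W_j\le2^j$ satisfy $W_j/M(K2^j)\to\infty$ for every $K$. Suppose that, for each large $j$, some $F_{i(j)}$ has no zeros at distance less than $W_j$ from $[2^{j-1},2^{j+1}]$. Then $\sum_iP_i(D)G_i=\delta+\psi$ for some $G_i\in\D^{N_p,\ell}_{B_r}$ and $\psi\in\D^{(M_p)}_{B_r}$.
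\end{lemma}
\begin{proof}
Put $\widetilde M_p=\min_{q\le p}M_qM_{p-q}$. Its quotients are $m_1,m_1,m_2,m_2,\dots$, so it satisfies $(M.3)'$ and its associated function is $2M$. Since $\widetilde M_{p+q}\le M_pM_q$, each $P_i(D)$ maps $\E^{(\widetilde M_p)}$ into $\E^{(M_p)}$.

Let $\rho=r/(8e\sqrt d)$. By \cite[Theorem 1.4.2]{H}, there are $c_1\in(0,1/6]$ and smooth functions $0\le\beta_j\le1$, equal to $1$ on $B_{2^j}$ and supported in $B_{2^{j+1}}$, with $|\partial^\alpha\beta_j|\le\rho^{|\alpha|}$ for $|\alpha|\le c_1\rho2^{j+1}$. Put $\beta_{-1}=0$, choose $i(j)$ arbitrarily for small $j$, and define
$$e_j=\mathcal F^{-1}\Bigl(\frac{\beta_j-\beta_{j-1}}{P_{i(j)}}\Bigr),\qquad E_i=\sum_{j\ge0:\ i(j)=i}e_j .$$
Then $|E_i^{(\alpha)}|\le C(\ell/2)^{|\alpha|}N_\alpha$ on $\R^d$, and $\sum_iP_i(D)E_i=\delta$.

For large $j$, Harnack's inequality gives $|1/F_{i(j)}|\le Ce^{2M(L2^j)}$ within distance $W_j/2$ from $[2^{j-1},2^{j+1}]$, with $L$ independent of $j$. Let $q=\lfloor c_1\rho W_j\rfloor$. By \eqref{e:lift}, Cauchy's inequalities with radius $W_j/6$, and Leibniz' rule,
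$$\bigl|\partial_{\xi_l}^q\bigl(\xi^\alpha\widehat{e_j}(\xi)\bigr)\bigr|\le C(2\rho)^q\,2^{(j+2)|\alpha|}e^{2M(L2^j)} .$$
We integrate by parts $q$ times. For $|x|\ge r/4$ and every $h>0$, this gives
$$|e_j^{(\alpha)}(x)|\le Ch^{|\alpha|}\widetilde M_\alpha\,2^{jd}\exp\bigl(2M(2^{j+2}/h)+2M(L2^j)-c_1\rho W_j\bigr).$$
The right-hand side is summable in $j$. The finitely many remaining $e_j$ are entire functions. Hence $E_i$ is of class $(\widetilde M_p)$ for $|x|>r/4$.

Choose $\phi\in\D^{(\widetilde M_p)}_{B_r}$ equal to $1$ on $B_{r/2}$. Put $G_i=\phi E_i$ and $\psi=\sum_iP_i(D)((\phi-1)E_i)$. Then $G_i\in\D^{N_p,\ell}_{B_r}$, $\psi\in\E^{(M_p)}(\R^d)$, and $\sum_iP_i(D)G_i=\delta+\psi$. This identity also shows that $\supp\psi\subseteq B_r$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:par}]
For (c), let $F$ be given by Proposition \ref{p:entire} for $N_p$ and $h=2/\ell$. Put $F_1=F$ and $F_2(z)=F(\sqrt\Lambda\,z)$. Since $\sqrt\Lambda\ge e^{10}$, it follows from \eqref{e:zeros} that for large $j$ one of these functions has no zeros in $2^{j-2}\le|z|\le2^{j+2}$. So Lemma \ref{l:par} applies with $W_j=2^{j-2}$.

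Now assume \eqref{e:L}. We first transfer this condition to $m$. Let $\rho=M(t)/m(t)$. By \eqref{e:mM}, $M(t)\le2M(te^{-\rho/2})\le Cte^{-\rho/2}$. As $t/M(t)\to\infty$, we get $\rho\le t/M(t)$ for large $t$. Therefore
$$\frac{m(Kt)}{m(t)}\le y\Bigl(\frac{M(eKt)}{M(t)}\Bigr)^2,\qquad\text{where }y=\frac t{M(eKt)}\to\infty .$$
By \eqref{e:L}, $\log^+\log(m(Kt)/m(t))=o(y)$. After a change of variables this shows that, for every $K>1$,
\begin{equation}\label{e:Lm}
\frac{M(Kt)}t\Bigl(1+\log^+\log\frac{m(Kt)}{m(t/K)}\Bigr)\to0 .
\end{equation}
Hence \eqref{e:Lm} also holds with $K=\kappa(t)$, for some function $\kappa\to\infty$. We may assume that $n(t)\ge m(t/\kappa(t))$ for large $t$. This is trivial in the Beurling case. In the Roumieu case we decrease the $r_p$ according to Lemma \ref{l:R}, which only strengthens the conclusion.

Take $F$ from Proposition \ref{p:entire} for this $N_p$ and $h=2/\ell$. For large $t$ we have $n(\Lambda t)/n(t)\le m(\kappa(t)t)/m(t/\kappa(t))$. Thus \eqref{e:zeros} and \eqref{e:Lm} show that $|\im z|/M(K|z|)\to\infty$ along the zeros of $F$, for every $K$. Let $W_j$ be the least of $2^{j-2}$ and the numbers $|\im z|$, where $z$ runs over the zeros of $F$ in $2^{j-2}\le|z|\le2^{j+2}$. Lemma \ref{l:par}, applied to $F$ alone, gives \eqref{e:par}.
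\end{proof}

\section{The structure of S-asymptotics}\label{s:S}

We conclude with the second structure theorem for S-asymptotics. It removes $(M.2)$ and $(M.3)$ from \cite[Theorem 1.10]{PSV} in the present setting, and it replaces the series in \cite[Theorem 6]{DNV} by a single operator.

Let $\Gamma$ be a convex cone with non-empty interior, and let $\Gamma_R$ be its open $R$-neighborhood. Let $\omega$ be a weight function with $\omega(x+y)\le C\omega(x)e^{C|y|}$. Assume that, for each $x$, the quotient $\omega(x+h)/\omega(h)$ has a limit as $|h|\to\infty$ in $\Gamma$. One says that $f\in\D^{\prime\ast}(\R^d)$ has \emph{S-asymptotic behavior} with respect to $\omega$ on $\Gamma$ if $f(\cdot+h)/\omega(h)$ converges in $\D^{\prime\ast}(\R^d)$ as $|h|\to\infty$ in $\Gamma$.

\begin{theorem}
Let $M_p$ satisfy $(M.1)$, $(M.2)'$, and $(M.3)'$. Then $f\in\D^{\prime\ast}(\R^d)$ has S-asymptotic behavior with respect to $\omega$ on $\Gamma$ if and only if there is $a\in\C$ such that, for each $R>0$,
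$$f=a\omega+P(D)g\quad\text{on }\Gamma_R$$
for some ultradifferential operator $P(D)$ of class $\ast$ and some $g\in C_{0,\omega}$.
\end{theorem}
\begin{proof}
Sufficiency follows from dominated convergence. Conversely, by \cite[Proposition 1.2]{PSV} there is $a\in\C$ such that $f_0=f-a\omega$ has S-asymptotic limit $0$ (see the proof of \cite[Theorem 6]{DNV}). Mollifying the characteristic function of $\Gamma_{R+1}$, we obtain a function $\phi$ that equals $1$ on $\Gamma_R$, vanishes outside $\Gamma_{R+2}$, and whose translates form a bounded set in $\E^{(M_p)}(\R^d)$.

Let $\varphi\in\D^\ast_{B_r}$. Then $\ev{\phi f_0}{\varphi(\cdot-h)}$ vanishes unless $h=h'+y$ with $h'\in\Gamma$ and $|y|\le R+r+2$. In that case it equals $\ev{f_0(\cdot+h')}{\phi(\cdot+h')\varphi(\cdot-y)}$. These test functions range over a bounded, hence relatively compact, subset of $\D^\ast(\R^d)$, so the expression is $o(\omega(h))$. Thus $(\phi f_0)(\cdot+h)/\omega(h)\to0$ in $\D^{\prime\ast}(\R^d)$ as $|h|\to\infty$ in $\R^d$. By \cite[Theorem 4]{DNV}, this means that $\phi f_0\in\Bd$. Assumption \ref{a:1} holds with $A_p=p!^{1/2}$, and Theorem \ref{t:B} completes the proof.
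\end{proof}

\end{document}
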